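\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\drho}{\mathrm{d}\rho}
\newcommand{\dal}{\mathrm{d}\alpha}
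\newcommand{\at}{\tilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}

\begin{document}

\title[Generically free representations: a short proof]{Generically free representations:\\ a short proof for large representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05 (primary); 17B10, 14L24 (secondary)}

\begin{abstract}
Garibaldi and Guralnick showed that, outside of special characteristic, the generic stabilizer in the Lie algebra of a simple algebraic group $G$ is as small as possible on every sufficiently large representation. We give a short proof of their theorem, with the same hypotheses and the same bounds. The main step is an inequality for the dimension of the set of matrices of given rank in a linear space normalized by an irreducible group. It replaces their class-by-class study of generation by conjugates. When no composition factor is annihilated by the derived algebra, it also lowers the bound to $2\dim G-2$, apart from one family in characteristic $2$.
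\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Let $\rho\colon G\to\GL(V)$ be a finite-dimensional representation of a simple algebraic group over a field $k$, and let $\g$ be the Lie algebra of $G$. The stabilizer $\g_v$ of a vector $v$ always contains $\ker\drho$. Following \cite{GG}, we say that $\g$ acts \emph{virtually freely} if the two agree for all $v$ in a dense open subset of $V$. Criteria for this in characteristic $0$ go back to \cite{AVE} and \cite{AP}. In characteristic $p$, one needs to control $\g_v$ as well as $G_v(k)$ to know that the group scheme $G_v$ is trivial. The group $G_v(k)$ is studied in \cite{GL} and \cite{BGG}.

For the Lie algebra, the general result is due to Garibaldi and Guralnick \cite[Theorem A]{GG}. Call $\car k$ \emph{special} for $G$ if it is $2$ and the Dynkin diagram has a double bond, or if it is $3$ and the diagram has a triple bond.

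\begin{specthm}[Garibaldi--Guralnick]\label{MT}
Assume that $\car k$ is not special for $G$, and define $b(G)$ by Table \ref{b.table}. Suppose that some $G$-subquotient $X$ of $V$ satisfies $X^{[\g,\g]}=0$ and $\dim X>b(G)$. Then $\g$ acts virtually freely on $V$.
\end{specthm}

\begin{table}[ht]
\begin{tabular}{cc|c||cc|r}
type&$\car k$&$b(G)$&type&$\car k$&$b(G)$\\ \hline
$A_\ell$&$\ne2$&$\frac94(\ell+1)^2$&$G_2$&$\ne3$&48\\
$A_\ell$&$2$&$2\ell^2+4\ell$&$F_4$&$\ne2$&240\\
$B_\ell$, $\ell\ge3$&$\ne2$&$8\ell^2$&$E_6$&any&360\\
$C_\ell$, $\ell\ge2$&$\ne2$&$6\ell^2$&$E_7$&any&630\\
$D_\ell$, $\ell\ge4$&$\ne2$&$2(2\ell-1)^2$&$E_8$&any&1200\\
$D_\ell$, $\ell\ge4$&$2$&$4\ell^2$&&&
\end{tabular}
\caption{The bounds of \cite{GG}.}\label{b.table}
\end{table}

The purpose of this paper is to give a short proof of Theorem \ref{MT}. Most cases will be deduced from the following statement, whose proof is the same for all types.

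\begin{specthm}\label{uniform}
Assume that $\car k$ is not special for $G$, and exclude type $D_\ell$ with $\ell$ even in characteristic $2$. If the composition factors of $V$ that are not annihilated by $[\g,\g]$ have total dimension greater than $2\dim G-2$, then $\g$ acts virtually freely on $V$.
\end{specthm}

It is asked in \cite[\S15]{GG} whether $b(G)$ can be replaced by $2\dim G$. For the groups it covers, Theorem \ref{uniform} says that it can whenever $[\g,\g]$ annihilates no composition factor of $X$. The coefficient $2$ cannot be lowered. Indeed, any $2\ell-1$ vectors in the natural module for $\Sp_{2\ell}$ are annihilated by a common long root element, and $2\ell(2\ell-1)=2\dim\Sp_{2\ell}-4\ell$; compare \cite[\S1]{BGG}.

\subsection*{Remarks on the proof}
As in \cite{AP} and \cite{GG}, we compare the rank of $x\in\g$ on $V$ with the dimension of a family containing $x$. In \cite{GG} the family is a conjugacy class, and the rank is bounded by finding how many conjugates of $x$ generate a subalgebra containing $[\g,\g]$. This takes up \S\S4--11 of that paper. It involves a theorem on quasi-regular subalgebras, inductions on partitions for each classical type, the results of \cite{CSUW}, and some computer calculations.

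We instead take the family to consist of all elements with prescribed ranks, and we bound its tangent space by linear algebra (Proposition \ref{rank.locus}). The two ideas in that step are borrowed. Cohen and Moshkovitz \cite{CM} use tangent spaces of determinantal varieties in the same way to compare notions of tensor rank. Lemma \ref{kempf} is proved by Kempf's argument for the uniqueness of an optimal destabilizing flag \cite{Kempf}; for closely related statements about tensors, see \cite[Lemma 63]{CLZ} and \cite[\S2]{Derksen}. We do not know of an earlier application of this combination to generic stabilizers.

Theorem \ref{uniform} follows at once, and with it Theorem \ref{MT} in characteristic $0$. In characteristic $p$, the module $X$ may have composition factors annihilated by $[\g,\g]$, and we bound these by counting weights modulo $p$. For three types of rank at most $2$, and for types $A$ and $D$ in characteristic $2$, we estimate ranks directly in order to obtain the values in Table \ref{b.table}. There we reuse several elementary devices from \cite{GG}: the reduction to $x^{[p]}\in\{0,x\}$, the deformation of toral elements to nilpotent ones, and the generating sets of root elements. Their proofs are included, so no result of \cite{GG} is assumed. We do not recover the generation theorems of that paper, which have uses of their own.

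\subsection*{Notation}
The hypotheses and conclusions of both theorems are compatible with extension of scalars, so we take $k$ algebraically closed, of characteristic $p\ge0$ not special for $G$.

Fix a maximal torus $T$ with Lie algebra $\tor$, root system $\Phi$, Weyl group $W$, and weight lattice $P$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, $\at$ the highest root, and $\alpha_0:=-\at$. Choose Chevalley root vectors $e_\alpha\in\g$, so that $h_\alpha:=[e_\alpha,e_{-\alpha}]$ acts on vectors of weight $\mu$ as $\pair{\mu,\alpha^\vee}$. The center of $\g$ is
\[
\z=\{t\in\tor\mid \dal(t)=0\text{ for all }\alpha\in\Phi\}.
\]
The group $P/\Z\Phi$ is cyclic except in type $D_\ell$ with $\ell$ even, where it has order $4$. Thus $\dim\z\le1$ under the hypotheses of Theorem \ref{uniform}.

For a $G$-module $M$, we write $\rank_Mx$ for the rank of $x\in\g$ on $M$. It is at least the sum of the ranks of $x$ on the quotients in any filtration of $M$. Writing $x^G$ for the orbit of $x$, we have $\rank_Mx\ge\rank_My$ for every $y$ in the closure of $k^\times x^G$.

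\section{The key inequality}

In this section, $\Gamma$ is any group acting irreducibly on a finite-dimensional vector space $M$, and $L$ is a nonzero subspace of $\End(M)$ that is stable under conjugation by $\Gamma$.

\begin{lem}\label{kempf}
If $S\subseteq L$ and $U,U'\subseteq M$ are subspaces with $SU\subseteq U'$, then
\[
\frac{\dim S}{\dim L}\le\frac{\dim M/U+\dim U'}{\dim M}.
\]
\end{lem}

\begin{proof}
Put $(E_1,E_2,E_3):=(L,M,M^*)$ and consider the $\Gamma$-invariant trilinear form $\tau(a,m,f):=f(am)$. A \emph{weighting} is a choice of a basis of each $E_i$, together with a real function $w$ on the disjoint union of the bases, such that
\[
w(v_1)+w(v_2)+w(v_3)\ge1\quad\text{whenever}\quad\tau(v_1,v_2,v_3)\ne0.
\]
For functions on the same bases, define an inner product by
\[
(w,w'):=\sum_{i=1}^3\frac1{\dim E_i}\sum_{v}w(v)w'(v),
\]
where $v$ runs over the basis of $E_i$. We claim that $(w,1)\ge1$ for every weighting $w$.

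For fixed bases, the weightings form a closed convex set containing the constant function $1/3$. This set depends only on which coefficients of $\tau$ are nonzero, and there are finitely many possibilities for that. So there is a weighting $w_0$ whose norm is least among all weightings on all bases.

A weighting filters $E_i$ by the spans $E_i(t)$ of the basis vectors with $w\le t$. These filtrations determine the norm. They also determine whether the defining condition holds, since it says that $\tau$ vanishes on $E_1(t_1)\times E_2(t_2)\times E_3(t_3)$ when $t_1+t_2+t_3<1$. Any two filtrations of a vector space have a common adapted basis. Thus two weightings of least norm can be rewritten on the same bases, where they coincide by strict convexity. It follows that the filtrations of $w_0$ are $\Gamma$-stable.

As $M$ and $M^*$ are irreducible, $w_0$ takes constant values $c_2$, $c_3$ on the bases of $E_2$, $E_3$. Each basis vector of $E_1$ is a nonzero endomorphism, so its weight is at least $1-c_2-c_3$. Hence $(w_0,1)\ge1$, and $(w_0,w_0)\ge1/3$ by Cauchy--Schwarz. Therefore, on any bases, the constant $1/3$ is a weighting of least norm. Convexity gives $(1/3,\,w-1/3)\ge0$ for every weighting $w$, which is the claim.

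Now extend bases of $S$, $U$, and the annihilator of $U'$ to bases of $E_1$, $E_2$, and $E_3$. Give the original vectors weight $0$ and the added ones weight $1$. This is a weighting because $SU\subseteq U'$, and for it $(w,1)\ge1$ is the desired inequality.
\end{proof}

\begin{prop}\label{rank.locus}
The set of elements of $L$ of rank $r$ has dimension at most $2r\dim L/\dim M$.
\end{prop}

\begin{proof}
Let $S\subseteq L$ be the tangent space to this locally closed set at a point $a$. Choose bases of the source and target in which $a=\diag(1,\dots,1,0,\dots,0)$. For $i,j>r$, the minor on rows $1,\dots,r,i$ and columns $1,\dots,r,j$ vanishes on the set, and its differential at $a$ is the $(i,j)$ matrix entry. So $S(\ker a)\subseteq\im a$. Apply Lemma \ref{kempf}.
\end{proof}

\section{Lemmas on $\g$ and its stabilizers}

We collect some standard facts. Note first that a subalgebra of $\g$ containing every $e_\alpha$ contains $[\g,\g]$.

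\begin{lem}\label{structure}
\begin{enumerate}
\item\label{ideal} A $G$-stable subspace $\ida$ of $\g$ either lies in $\z$, or contains every $e_\alpha$ and hence $[\g,\g]$.
\item\label{affine} If $G$ is not of type $G_2$, then $e_{\alpha_0},\dots,e_{\alpha_\ell}$ generate a subalgebra containing $[\g,\g]$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{ideal}, $\ida$ is an ideal and a sum of $T$-weight spaces. If $\ida\subseteq\tor$, then $[\ida,e_\alpha]\subseteq\tor\cap ke_\alpha=0$ for all $\alpha$, so $\ida\subseteq\z$. Otherwise $\ida$ contains one root vector, and hence all those for roots of the same length. If there are two lengths, take a short simple root $\alpha$ and a long simple root $\beta$ joined by a bond of multiplicity $m$. Then $m\ne p$, and
\[
[e_\alpha,e_\beta]=\pm e_{\beta+\alpha},\qquad [e_\alpha,e_{\beta+(m-1)\alpha}]=\pm m\,e_{\beta+m\alpha}.
\]
Since $\beta+\alpha$ is short and $\beta+m\alpha$ is long, both lengths occur in $\ida$.

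In \eqref{affine}, the structure constants are $\pm1$ or, if there is a double bond, $\pm2$. So they are nonzero in $k$. Every positive root is reached from a simple root, and every negative root from $\alpha_0$, by a chain of roots in which each step adds a simple root. The subalgebra therefore contains every $e_\alpha$.
\end{proof}

\begin{lem}\label{count}
\begin{enumerate}
\item\label{count.Z} Let $Z\subseteq\g\setminus\{0\}$ be constructible, with image $\PP Z$ in $\PP(\g)$. If $\rank_Vx>\dim\PP Z$ for all $x\in Z$, then $\g_v\cap Z=\emptyset$ for generic $v$.
\item\label{count.z} If $\g_v\subseteq\z$ for generic $v$, then $\g$ acts virtually freely.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{count.Z}, the set of $([x],v)\in\PP Z\times V$ with $xv=0$ has dimension less than $\dim V$, so its image in $V$ is not dense. For \eqref{count.z}, a generic $v$ has a nonzero component in each weight space, so an element of $\tor$ that annihilates $v$ annihilates $V$.
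\end{proof}

The last lemma is needed only in \S\S\ref{small.sec}--\ref{two.sec}. For $p>0$, put
\[
Y:=\{x\in\g\setminus\z\mid x^{[p]}=0\text{ or }x^{[p]}=x\}.
\]
Elements with $x^{[p]}=x$ are called \emph{toral}.

\begin{lem}\label{Y}
Suppose $p>0$. Then $\dim Y\le|\Phi|$. If $\g_v\cap Y=\emptyset$ for generic $v$, then $\g$ acts virtually freely.
\end{lem}

\begin{proof}
Semisimple elements are conjugate into $\tor$, and nilpotent elements into the nilradical of a Borel subalgebra \cite[11.8, 14.26]{Borel}. As $\tor$ has finitely many toral elements, those of $\g$ form finitely many orbits, each of dimension at most $\dim G/T=|\Phi|$. The nilradical and the flag variety both have dimension $|\Phi|/2$, which gives the same bound for the set of nilpotent elements.

Suppose $y\in\g_v\setminus\z$. The subalgebra $\g_v$ is closed under $x\mapsto x^{[p]}$. So it contains both Jordan components of $y$, and each of its semisimple elements is a linear combination of toral elements of $\g_v$ \cite[\S2.3]{SF}. If the nilpotent component of $y$ is nonzero, then its last nonzero iterated $[p]$-th power lies in $\g_v\cap Y$. Otherwise $y$ is semisimple, so some toral element of $\g_v$ lies in $Y$. Now apply Lemma \ref{count}\eqref{count.z}.
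\end{proof}

\section{Proof of Theorem \ref{uniform}}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $M_1,\dots,M_s$ be the composition factors in the statement, with multiplicity. By Lemma \ref{structure}\eqref{ideal}, the kernel of $\g\to\End(M_i)$ lies in $\z$, so its dimension $z_i$ is at most $1$.

Divide $\g\setminus\z$ into finitely many locally closed sets according to the ranks on $M_1,\dots,M_s$. Let $Z$ be one of these sets, with ranks $r_1,\dots,r_s\ge1$, and put $d:=\dim Z$. Proposition \ref{rank.locus}, applied to the image of $\g$ in $\End(M_i)$, gives the second inequality in
\[
\frac{d-1}{\dim G-1}\le\frac{d-z_i}{\dim G-z_i}\le\frac{2r_i}{\dim M_i}.
\]
Clearing denominators and summing, we find
\[
(d-1)\sum_i\dim M_i\le(2\dim G-2)\sum_i r_i,
\]
so $d-1<\sum r_i$. Since $Z$ is stable under $k^\times$, we have $\dim\PP Z=d-1<\rank_Vx$ for all $x\in Z$. Lemma \ref{count} finishes the proof.
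\end{proof}

\section{Trivial composition factors}\label{trivial.sec}

In \S\S\ref{trivial.sec}--\ref{two.sec}, we assume that $p>0$ and that $X$ is a subquotient of $V$ with $X^{[\g,\g]}=0$. For $\mu\in P/pP$, let $X_\mu$ be the sum of the weight spaces of $X$ whose weights lie in the class $\mu$. Its dimension depends only on the $W$-orbit of $\mu$. Put
\[
d_0:=\dim X_0\quad\text{and}\quad d_1:=\dim X-d_0.
\]
If $G$ is not of type $G_2$, then $e_{\alpha_0},\dots,e_{\alpha_\ell}$ have no common kernel on $X$ by Lemma \ref{structure}\eqref{affine}. Hence
\begin{equation}\label{zero}
d_0\le\sum_{i=0}^\ell\dim e_{\alpha_i}X_0\le\sum_{i=0}^\ell\dim X_{\alpha_i}.
\end{equation}
For the rest of this section, assume:
\begin{equation}\label{hyp}
\text{$G$ is not of type $A_1$, $A_2$, or $G_2$, and if $p=2$ then $G$ has type $E$.}
\end{equation}

\begin{lem}\label{distinct}
No root lies in $pP$. Distinct roots $\alpha,\beta$ are distinct modulo $pP$, unless $p=2$ and $\beta=-\alpha$.
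\end{lem}

\begin{proof}
A root pairs to $2$ with its own coroot, and in type $E$ it pairs to $1$ with some other coroot. This proves the first claim.

Suppose $\alpha-\beta\in pP$, with $\alpha$ at least as long as $\beta$. Then $p$ divides $2-\pair{\beta,\alpha^\vee}$. If $\beta=-\alpha$, this forces $p=2$. Otherwise $\pair{\beta,\alpha^\vee}\in\{0,\pm1\}$, and there are two possibilities.

The first is that $p=2$ and $\alpha\perp\beta$. Giving roots square length $2$, we get a weight $(\alpha-\beta)/2$ of square length $1$. But nonzero weights in type $E$ have square length at least $4/3$.

The second is that $p=3$ and $\pair{\beta,\alpha^\vee}=-1$. Pairing with $\beta^\vee$ shows that $\pair{\alpha,\beta^\vee}=-1$ too. Then $\alpha,\beta$ form a base of the roots in their span, so we may take them to be adjacent simple roots \cite[VI.1.7, Prop.~24]{Bou}. By \eqref{hyp} the rank is at least $3$, so a third simple root $\gamma$ is adjacent to exactly one of them. Now $\pair{\alpha-\beta,\gamma^\vee}\in\{\pm1,\pm2\}$, a contradiction.
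\end{proof}

\begin{prop}\label{most}
Assume \eqref{hyp}. If $\g$ does not act virtually freely on $V$, then $\dim X\le b(G)$.
\end{prop}

\begin{proof}
A composition factor annihilated by $[\g,\g]$ is annihilated by every $h_\alpha$, so its weights lie in $pP$. Theorem \ref{uniform} therefore gives
\[
d_1\le2\dim G-2.
\]

In type $A_{n-1}$, we have $d_1\le2n^2-4<3|\Phi|$, so $\dim X_\alpha\le2$ for each root $\alpha$ by Lemma \ref{distinct}. By \eqref{zero},
\[
\dim X\le2n^2-4+2n=\tfrac94n^2-\tfrac14(n-4)^2\le b(G).
\]

In the other types, for each root length, divide the number of $\alpha_0,\dots,\alpha_\ell$ of that length by the number of classes in $P/pP$ of roots of that length. Let $\kappa$ be the largest such ratio. Then $d_0\le\kappa d_1$ by \eqref{zero} and Lemma \ref{distinct}. The values are:
\[
\begin{array}{c|ccccc}
\text{type}&B_\ell&C_\ell&D_\ell&F_4&E_\ell\\ \hline
\kappa&\frac1{2(\ell-1)}&\frac1\ell&\frac{\ell+1}{2\ell(\ell-1)}&\frac18&\le\frac14
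\end{array}
\]
Outside of type $C_2$ we have $\kappa\le1/3$, so $\dim X\le\frac83(\dim G-1)$. In types $B_\ell$ and $C_\ell$, this bound equals $6\ell^2-\frac23(\ell-2)^2\le b(G)$. In types $D$, $E$, and $F$, it suffices because $b(G)\ge3\dim G$.

In type $C_2$, the group $W$ contains an element with square $-1$. As $p$ is odd, its orbits on the nonzero elements of $P/pP$ have size $4$. So $d_1\le18$ is divisible by $4$, and $\dim X\le\frac32\cdot16=b(G)$.
\end{proof}

\section{Types $A_1$, $A_2$, and $G_2$}\label{small.sec}

For these groups the method of \cite{GG} is already brief, and we follow it.

\begin{prop}\label{small}
Let $G$ have type $A_1$, $A_2$, or $G_2$. If $\dim X$ exceeds $4$, $18$, or $48$ respectively, then $\g$ acts virtually freely on $V$.
\end{prop}

\begin{proof}
Put $s=2$, $3$, or $4$ respectively, so that $\dim X>s|\Phi|$. We claim that $s$ conjugates of $e_{\at}$ generate a subalgebra containing $[\g,\g]$. In type $A$ this is Lemma \ref{structure}\eqref{affine}. In type $G_2$, three conjugates generate the long root subalgebra $\h\cong\lsl_3$. The $\h$-module $\g/\h$ is the sum of the natural module and its dual, which are irreducible and not isomorphic. So every proper subalgebra containing $\h$ lies in one of two fixed proper subspaces. The orbit of $e_{\at}$ is irreducible and lies in neither subspace by Lemma \ref{structure}\eqref{ideal}. Hence it has a point outside both, proving the claim.

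These $s$ conjugates have no common kernel on $X$, so $\rank_Xe_{\at}\ge(\dim X)/s>|\Phi|$. Now let $x\in Y$. By Lemma \ref{structure}\eqref{ideal}, some conjugate of $x$ has a nonzero $e_{\at}$-coordinate. Applying a regular dominant cocharacter and rescaling, we see that $e_{\at}$ is in the closure of $k^\times x^G$. Therefore $\rank_Vx>|\Phi|\ge\dim Y$, and Lemmas \ref{count} and \ref{Y} apply.
\end{proof}

\section{Types $A$ and $D$ with $\car k=2$}\label{two.sec}

Let $p=2$. Put $(n,c):=(\ell+1,2)$ in type $A_\ell$ with $\ell\ge2$, and $(n,c):=(\ell,4)$ in type $D_\ell$ with $\ell\ge4$. Thus $b(G)$ is $2n^2-2$ or $4n^2$ respectively.

In the usual coordinates $\eps_1,\dots,\eps_n$, each root has the form $\pm\eps_a\pm\eps_b$. We call $\{a,b\}$ its \emph{support}; each pair supports $c$ roots. A \emph{matching} is a set $J$ of roots with pairwise disjoint supports, and we put $e_J:=\sum_{\beta\in J}e_\beta$. For $j<n/2$, the group $W$ is transitive on the matchings of size $j$. Note that the $T$-orbit of a sum of root vectors for linearly independent roots is dense in their span.

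\subsection*{Deforming to a matching}

\begin{lem}\label{forms}
The set $Y$ is a finite union of orbits. For each $x\in Y$ there is a matching $J$, of size $j\ge1$, such that $e_J$ is in the closure of $k^\times x^G$ and $\dim x^G\le cj(n-j)$.
\end{lem}

\begin{proof}
Suppose first that $x$ is toral. We may assume that it is one of the finitely many toral elements of $\tor$. Then $\phi(\alpha):=\dal(x)$ defines a nonzero homomorphism $\Z\Phi\to\F_2$, and $\dim x^G$ is at most the number of roots with $\phi=1$. If $J$ is a matching of such roots, then conjugation by their root subgroups takes $x$ to $x+te_J$ for any $t\in k$. So $e_J$ is in the closure of $k^\times x^G$, and it remains to choose $J$.

Color the index $a$ by $\phi(\eps_a-\eps_1)$. In type $D$, the value $\phi(2\eps_a)$ is independent of $a$. If it is $0$, or if $G$ has type $A$, then a root has $\phi=1$ exactly when its support has both colors, and we take $j$ to be the size of the smaller color class. If it is $1$, then each pair supports two roots with $\phi=1$. We take $j=\lfloor n/2\rfloor$ and note that $n(n-1)\le4j(n-j)$.

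Now suppose $x^{[2]}=0$. A central isogeny induces a bijection on nilpotent elements \cite[2.7]{Jantzen}, which respects orbits and the $[2]$-map. So we may take $G=\SL_n$ or $\SO_{2n}$. For $\SL_n$, the claim follows from the Jordan form, with $j$ the rank of the matrix $x$.

For $\SO_{2n}$, let $q$ be the quadratic form. Its polar form is symplectic and identifies $\g$ with $\wedge^2k^{2n}$. Write $x=\sum_{i=1}^ju_i\wedge v_i$, where the $u_i,v_i$ are a basis of $I:=\im x$. Since $x^2=0$, the polar form vanishes on $I$. Such subspaces $I$ form a variety of dimension $2j(2n-2j)-\binom{2j}2$, and $x\in\wedge^2I$. Hence $\dim x^G\le4j(n-j)$.

On $I$, the form $q$ is the square of a linear form. Since $\Sp_{2j}$ is transitive on nonzero linear forms, we may choose the basis so that $\delta:=q(v_1)$ is $0$ or $1$ and $q$ vanishes on the other basis vectors. By Witt's extension theorem, $x$ is conjugate under the full orthogonal group to
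\[
e_J+\delta e_{\eps_1+\eps_2},\quad\text{where }J=\{\eps_1-\eps_2,\dots,\eps_{2j-1}-\eps_{2j}\}.
\]
So $x$ is conjugate under $G$ either to this element or to the one obtained by changing the sign of $\eps_n$. This gives finitely many orbits, and passing to the closure of the $T$-orbit removes the term with coefficient $\delta$.
\end{proof}

\subsection*{The rank of $e_J$}
Say that $J$ \emph{detects} $\mu\in P/2P$ if $\pair{\mu,\beta^\vee}$ is odd for some $\beta\in J$. Put
\[
u(J):=\sum_{J\text{ detects }\mu}\dim X_\mu\quad\text{and}\quad f(J):=\dim e_JX_0.
\]
Both functions are $W$-invariant. Neither increases when $J$ is replaced by a subset; for $f$, this follows by passing to the closure of the $T$-orbit of $e_J$. We claim that
\begin{equation}\label{half}
\rank_Xe_J\ge\tfrac12u(J)+f(J).
\end{equation}
Indeed, as $p=2$, each common eigenspace of the $h_\beta$ for $\beta\in J$ is stable under all the $e_{\pm\beta}$ for $\beta\in J$. On an eigenspace where some $h_\beta=[e_J,e_{-\beta}]$ is the identity, the rank of $e_J$ is at least half the dimension. These eigenspaces have total dimension $u(J)$, and the remaining one contains $X_0$. This proves \eqref{half}.

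\begin{lem}\label{detect}
Let $1\le j<n/2$. A uniformly random matching of size $j$ detects a given nonzero $\mu\in P/2P$ with probability at least $\min\{2j/n,3/4\}$.
\end{lem}

\begin{proof}
If $G$ has type $D$ and the coordinates of $\mu$ lie in $\frac12+\Z$, then half of the roots on each support pair oddly with $\mu$. The probability is $1-2^{-j}$, which suffices because $n\ge4$.

Otherwise, color the indices by the parity of the coordinates of $\mu$. Both colors occur, and $\mu$ is undetected exactly when all $j$ supports are monochromatic. We show by induction on $j\ge0$ that this has probability at most $(n-2j)/n$. Equality holds if $j=0$ or if some color occurs only once. If some color occurs exactly twice, then its two indices must be both unused or paired together, which has probability
\[
\frac{(n-2j)(n-2j-1)+2j}{n(n-1)}\le\frac{n-2j}n.
\]
In the remaining case, choose the pairs in order. At least $n-1$ of the $\binom n2$ pairs have both colors, so the first is monochromatic with probability at most $(n-2)/n$. Both colors survive its removal, and induction gives the bound $\frac{n-2}n\cdot\frac{n-2j}{n-2}$.
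\end{proof}

\begin{lem}\label{match}
Let $J$ be a matching of size $j$ with $1\le j<n/2$, and put $s:=\lceil(\ell+1)/j\rceil$. Then $\dim X\le s\cdot\rank_Xe_J$.
\end{lem}

\begin{proof}
We have $s\ge n/j$, and in particular $s\ge3$. Averaging $u$ over all matchings of size $j$ and using Lemma \ref{detect}, we get $u(J)\ge2d_1/s$. By \eqref{half}, it remains to show that $f(J)\ge d_0/s$.

Divide $\alpha_0,\dots,\alpha_\ell$, numbered as in \cite{Bou}, into $s$ sets according to the index modulo $s$. In type $A$, if $s$ divides $\ell$, move $\alpha_\ell$ to the set containing $\alpha_1$. As $s\ge3$, the resulting sets $J_1,\dots,J_s$ are matchings. Each has size at most $\lceil(\ell+1)/s\rceil\le j$, so $f(J_i)\le f(J)$.

The roots in any one $J_i$ are distinct modulo $2P$. Indeed, the difference of two of them has exactly four odd coordinates, and $n>4$ if $j\ge2$. So a vector of $X_0$ annihilated by $e_{J_i}$ is annihilated by each $e_\beta$ with $\beta\in J_i$. By Lemma \ref{structure}\eqref{affine}, the $e_{J_i}$ have no common kernel on $X_0$. Thus $d_0\le\sum f(J_i)\le sf(J)$.
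\end{proof}

\begin{prop}\label{two}
If $\dim X>b(G)$, then $\g$ acts virtually freely on $V$.
\end{prop}

\begin{proof}
Let $x\in Y$, take $J$ and $j$ as in Lemma \ref{forms}, and put $r:=\rank_Xe_J$. We will find a number $s$ such that
\[
\dim X\le sr\quad\text{and}\quad s\cdot cj(n-j)\le b(G).
\]
Then $\rank_Vx\ge r>cj(n-j)\ge\dim x^G$, and Lemmas \ref{count} and \ref{Y} apply.

\subsubsection*{Case $j<n/2$}
Lemma \ref{match} provides $s\le(n+j)/j$, and $c(n^2-j^2)\le b(G)$.

\subsubsection*{Case $j=n/2\ge3$}
Apply Lemma \ref{match} to a subset of $J$ of size $j-1$. This gives $s\le3$ in type $A$ and $s\le4$ in type $D$. So $s\cdot cj(n-j)$ is at most $3n^2/2$ or $4n^2$ respectively, as required.

\subsubsection*{Case $j=2$ and $n=4$}
The roots fall into three classes modulo $2P$, one for each way to split the indices into two pairs. These classes are $W$-conjugate, and each root detects two of them. Fix $\beta\in J$, and put $m:=\dim X_\beta$, $d':=d_1-3m$, and $f:=f(\{\beta\})$. Then $f\le m$, and by \eqref{zero},
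\[
\dim X\le d'+3m+(\ell+1)f.
\]

In type $D_4$, each nonzero class is detected by at least half of the roots, by Lemma \ref{detect}. Averaging gives $u(\{\beta\})\ge d'/2+2m$. By \eqref{half}, $r\ge d'/4+m+f\ge\frac14\dim X$. So we take $s=4$, and $4\cdot16=b(G)$.

In type $A_3$, a nonzero class that contains no root has one coordinate whose parity differs from the other three, so $J$ detects it. By \eqref{half}, $r\ge d'/2+m+f\ge\frac27\dim X$. So we take $s=7/2$, and $\frac72\cdot8<30=b(G)$.
\end{proof}

\begin{rmk}
The constant $7/2$ in the last case is sharp. The symmetric tensors in $k^4\otimes k^4$ form a $10$-dimensional $\SL_4$-module containing $\wedge^2k^4$. Glue it along this self-dual submodule to the analogous module for $(k^4)^*$. The result $X$ has dimension $14$. Its weight spaces are lines, none annihilated by $\g$, so $X^{\g}=0$. The element $\diag(1,1,0,0)$ has rank $4$ on $X$, so $\rank_Xe_J\le4$. In particular, three conjugates of $e_J$ never generate $\lsl_4$. Thus the case $(n,r)=(4,2)$ should be excluded from Proposition 7.1 in the arXiv version of \cite{GG}. The argument above shows that Theorem \ref{MT} is unaffected.
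\end{rmk}

\section{Proof of Theorem \ref{MT}}

\begin{proof}[Proof of Theorem \ref{MT}]
If $p=0$, then $X$ is semisimple, so none of its composition factors is annihilated by $[\g,\g]$. Every entry of Table \ref{b.table} is at least $2\dim G$, and Theorem \ref{uniform} applies.

Suppose $p>0$. Proposition \ref{small} covers types $A_1$ and $G_2$, and type $A_2$ with $p\ne2$. Proposition \ref{two} covers types $A_\ell$ with $\ell\ge2$ and $D_\ell$ when $p=2$. Since $p$ is not special, every remaining group satisfies \eqref{hyp} and is covered by Proposition \ref{most}.
\end{proof}

\end{document}
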